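# Blowup algebras of maximal minors of linear matrices with any number of rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sammartano found the equations of the Rees algebra and the special fiber ring of a rational normal scroll, whose ideal is generated by the maximal minors of a matrix with two rows. We find the equations for $m\times n$ matrices of linear forms, for every $m$, under the height conditions of Bruns, Conca and Varbaro. We prove that both algebras are Cohen–Macaulay in every characteristic. We also answer a question of Sammartano: the higher Betti numbers of the blowup algebras of a scroll are not determined by its dimension and codimension.

## 1. Introduction

Let $K$ be a field and $S=K[x_1,\dots,x_N]$, with $N\ge2$. Let $X$ be an $m\times n$ matrix of linear forms, with $2\le m<n$, and put $e=n-m$. We assume that the entries of $X$ span $S_1$, since unused variables only give polynomial extensions.

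Let $I=I_m(X)$ be the ideal generated by the maximal minors $\Delta_J$. Its Rees algebra and special fiber ring are
$$\mathcal R=\bigoplus_{a,b\ge0}\mathcal R_{a,b},\quad \mathcal R_{a,b}=(I^b)_{a+mb},\qquad \mathcal F=\bigoplus_{b\ge 0}\mathcal R_{0,b}.$$
We present them as quotients of $S[T]$ and $K[T]$, where $T_J\mapsto\Delta_J$. Our hypothesis is
$$\operatorname{ht}I_j(X)\ \ge\ \min\{(m+1-j)e+1,\ N\}\qquad(1\le j\le m).\tag{H}$$
This is the condition of [BCV, Theorem 3.7], except that we also allow $N\le e$.

A general matrix satisfies (H). So does the matrix of the rational normal scroll of type $(n_1,\dots,n_d)$. That matrix is the concatenation of Hankel blocks of size $2\times n_i$, $n_i\geq1$, in disjoint sets of variables.

### Previous results

- Bruns, Conca and Varbaro [BCV] proved that under their condition $I$ has linear powers and is of fiber type. This reduces the equations of $\mathcal R$ to those of $\mathcal F$, but does not determine the latter.
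- For $N>me$, the Rees algebra is a specialization of the generic one, by Eisenbud and Huneke [EH]; see [BCV, Proposition 3.6].
- For $n=m+1$, the equations and the Cohen–Macaulay property are due to Morey and Ulrich [MU].
- For $m=2$, Conca, Herzog and Valla [CHV] treated balanced scrolls, and proved that their blowup algebras have rational singularities. Sammartano [Sa] found the equations, and quadratic Gröbner bases, for all scrolls. Lin and Shen [LS1] proved that $\mathcal F$ is then Cohen–Macaulay and computed its regularity. Ramkumar and Sammartano [RS] proved that $\mathcal R$ and $\mathcal F$ are Cohen–Macaulay and Koszul for every $2\times n$ matrix with $\operatorname{ht}I=n-1$.
- Some special families with more rows, such as extended Hankel matrices, have been treated with Sagbi bases; see [LS2].

### The equations

Two families of relations are classical:

**(EN)** the Eagon–Northcott syzygies $\sum_{r=0}^m(-1)^rX_{i,j_r}T_{j_0\dots\widehat{j_r}\dots j_m}$, for $1\le i\le m$ and $j_0<\dots<j_m$;

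**(Pl)** the Plücker quadrics.

For the third family, fix $1\le b\le m$ and a scalar $b\times m$ matrix $C$ of rank $b$. Let $W_C$ be the space of linear relations among the entries of $CX$. Its elements are the scalar $b\times n$ matrices $\omega$ with $\sum_{i,j}\omega_{ij}(CX)_{ij}=0$. Write $\omega^i$ for the $i$-th row of $\omega$.

For row vectors $v_1,\dots,v_m\in K^n$, put $T(v_1,\dots,v_m)=\sum_J\det(v)_J\,T_J$, where $\det(v)_J$ is the minor on the columns $J$ of the matrix with these rows. For $\omega_1,\dots,\omega_{bm}\in W_C$ define
$$D(\omega_1,\dots,\omega_{bm})=\sum_{(\pi_1,\dots,\pi_b)}\operatorname{sgn}(\pi_1,\dots,\pi_b)\prod_{i=1}^bT(\omega^i_\nu:\nu\in\pi_i).\tag{D$_b$}$$
The sum runs over ordered partitions of $\{1,\dots,bm\}$ into increasing $m$-tuples.

Substitute for the $T_J$ the maximal minors of an $m\times n$ matrix $Y$. By the Laplace and Cauchy–Binet formulas, $D$ becomes the determinant of the $bm\times bm$ matrix whose $\nu$-th row lists the entries of $\omega_\nu Y^{\mathsf T}$. For $Y=X$, the entries of $C$ form a nonzero kernel vector of this matrix. Thus $D$ is a relation of degree $b$ among the $\Delta_J$.

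**Theorem A.** *Assume* (H).

1. *If $K$ is infinite, the ideal of $\mathcal F$ is generated by* (Pl) *and the forms* (D$_b$) *with $N/e\le b\le\min\{m,N\}$. The ideal of $\mathcal R$ is generated by these and* (EN).
2. *The minors satisfy a relation of degree $b$ outside the Plücker ideal if and only if $N\le e\min\{b,m\}$.*
3. *Suppose $N>(m-1)e$. Fix a basis of the space $W$ of linear relations among the entries of $X$. The ideal of $\mathcal F$ is minimally generated by a basis of the Plücker quadrics and the $\binom{mn-N}{m^2}$ forms* (D$_m$) *given by the $m^2$-element subsets of the basis of $W$. Adding the $m\binom n{m+1}$ forms* (EN) *gives minimal generators of the ideal of $\mathcal R$.*

For a scroll, $W$ has the basis $X_{1,\alpha+1}=X_{2,\alpha}$, where $\alpha$ is not the last column of a block. The forms in (3) are then Sammartano's six-term quadrics. So the generation statement of the Main Theorem of [Sa] is a special case of (3) with $m=2$.

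As an example with three rows, take a general $3\times6$ matrix in $7$ variables. Its Rees algebra is minimally defined by $45$ syzygies, $35$ Plücker quadrics and $55$ cubics.

**Theorem B.** *Assume* (H), *and let $Z$ be the blowup of $\mathbb P^{N-1}$ along $I$.*

1. *$\mathcal R$ and $\mathcal F$ are Cohen–Macaulay, and $\dim\mathcal F=\min\{N,me+1\}$.*
2. *If $N\le me$, then $\operatorname{reg}\mathcal F=N-\lceil N/m\rceil$.*
3. *If $Z$ is normal, so are $\mathcal R$ and $\mathcal F$. If $\operatorname{char}K=0$ and $Z$ has rational singularities, so do $\mathcal R$ and $\mathcal F$. This applies to every rational normal scroll and, in characteristic zero, to a general $X$.*

To my knowledge, these theorems are new for $m\ge3$, $e\ge2$ and $e+1<N\le me$, as is the statement on rational singularities for unbalanced scrolls. We make no claim about Gröbner bases. By Theorem A(2), the algebras are not even quadratic when $2e<N\le me$. The conditions on smaller minors in (H) cannot simply be dropped, because $I$ then need not be of fiber type [BCV, Example 2.6 and §3].

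Sammartano observed that the first Betti numbers of the blowup algebras of a scroll depend only on its dimension and codimension. He asked whether this holds for the higher Betti numbers [Sa, end of §4]. It does not.

**Theorem C.** *Over $\mathbb C$, consider the $8$-dimensional scrolls in $\mathbb P^{23}$ of types*
$$(1,1,1,1,1,2,2,7)\qquad\text{and}\qquad(1,1,1,1,1,1,3,7).$$
*The Betti number $\beta_{92,103}^{K[T]}(\mathcal F)$ is larger for the second than for the first, by at least $5$. The same holds for $\beta_{92,103}^{S[T]}(\mathcal R)$, where all variables have degree one.*

We use the geometric method of Kempf, Lascoux and Weyman [We]. Under (H), the blowup is the zero scheme of a regular section in two different ambient varieties. The first Koszul complex controls nonnegative twists and gives the equations. The second controls negative twists and gives the depth.

## 2. Cohomology on the Grassmannian

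Put $E=K^m$ and $V=K^n$. Let $G$ be the Grassmannian of $m$-dimensional subspaces of $V$, with tautological sequence
$$0\to U\to V\otimes\mathcal O\to Q\to0.$$
Then $\dim G=me$, $\mathcal O(1)=\det U^*\cong\det Q$ and $\omega_G=\mathcal O(-n)$. The ring
$$A=K[T]/(\mathrm{Pl})=\bigoplus_bH^0(G,\mathcal O(b))$$
is a Cohen–Macaulay domain. In particular, $H^i(G,\mathcal O(b))=0$ for $b<0$ and $i<me$.

Write $\mathbb S_\lambda$ and $\mathbb W_\lambda$ for the Schur and Weyl functors of highest weight $\lambda$. Thus $\mathbb S_{(k)}$ is a symmetric power and $\mathbb W_{(k)}$ is a divided power. Write $\lambda'$ for the conjugate partition. We use three standard facts, valid in every characteristic; see [ABW], [We, Ch. 2], [Ja, II.2 and II.4] and [BK, §3.1].

**(F1) Cauchy filtrations.** The spaces $\operatorname{Sym}^k(F_1\otimes F_2)$ and $\bigwedge^k(F_1\otimes F_2)$ have natural filtrations. Their factors are, respectively, $\mathbb S_\lambda F_1\otimes\mathbb S_\lambda F_2$ and $\mathbb W_{\lambda'}F_1\otimes\mathbb S_\lambda F_2$, with $|\lambda|=k$.

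**(F2) Kempf vanishing and multiplication.** On the variety $\mathrm{Fl}$ of complete flags $U_1\subset\dots\subset U_n=V$, put $\mathcal L(\gamma)=\bigotimes_i(U_i/U_{i-1})^{-\gamma_i}$. If $\gamma$ is weakly decreasing, then $H^0(\mathcal L(\gamma))=\mathbb S_\gamma V^*$ and the higher cohomology vanishes. Multiplication of the sections of two such line bundles is surjective. The relative form of the vanishing gives, for weakly decreasing $\alpha\in\mathbb Z^m$ and $\lambda\in\mathbb Z^e$,
$$H^i(G,\mathbb S_\alpha U^*\otimes\mathbb S_\lambda Q^*)=H^i(\mathrm{Fl},\mathcal L(\alpha,\lambda)).$$

**(F3)** Over an infinite field, a Weyl module is spanned by the orbit of its highest weight vector.

**Lemma 2.1.** *All cohomology of $\mathbb S_\alpha U^*\otimes\mathbb S_\lambda Q^*$ vanishes in the following cases:*

(i) *$\alpha=(b^m)$ and $b<\lambda_1\le b+m$;*

(ii) *$\lambda=0$ and $-e\le\alpha_m<0$.*

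*Proof.* In (i), $\mathcal L(\alpha,\lambda)$ is pulled back from the variety of flags $U_m\subset U_{m+1}\subset\dots\subset U_n$. Forgetting $U_m$ is a $\mathbb P^m$-bundle. On its fibers the line bundle has degree $b-\lambda_1\in[-m,-1]$, so all direct images vanish.

In (ii), use flags $U_1\subset\dots\subset U_m$. Forgetting $U_m$ is a $\mathbb P^e$-bundle, and the degree on the fibers is $\alpha_m\in[-e,-1]$. ∎

Put
$$\mathcal E=E\otimes Q^*,\qquad M_k^b=H^0\big(G,(\textstyle\bigwedge^k\mathcal E)(b)\big).$$

**Lemma 2.2.**

(a) *For $b\ge0$, the bundle $(\bigwedge^k\mathcal E)(b)$ has no higher cohomology, and $M_k^b=0$ if $k>e\min\{b,m\}$.*

(b) *If $b\ge\min\{m,k\}$, then $A_1M_k^b=M_k^{b+1}$.*

(c) *If $K$ is infinite and $1\le b\le m$, then $M_k^b$ is the sum of the subspaces $H^0\big((\bigwedge^k(C\otimes Q^*))(b)\big)$, where $C\subseteq E$ has dimension $b$.*

(d) *For a subspace $C\subseteq E$, the map $\bigwedge^r(C^*\otimes V)\to H^0(\bigwedge^r(C^*\otimes Q))$ is surjective. It is bijective if $r\le e$.*

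(e) *For $j\ge0$ and $b\ge-e$, the bundle $\operatorname{Sym}^j(E\otimes U^*)(b)$ has no higher cohomology.*

*Proof.* By (F1), $(\bigwedge^k\mathcal E)(b)$ has a filtration with factors $\mathbb W_{\lambda'}E\otimes(\mathbb S_\lambda Q^*)(b)$. Here $|\lambda|=k$, $\lambda_1\le m$, and $\lambda$ has at most $e$ parts. Let $b\ge0$. If $\lambda_1>b$, the factor has no cohomology by Lemma 2.1(i). Otherwise (F2) applies.

So there is no higher cohomology, and $M_k^b$ has a filtration with factors
$$\mathbb W_{\lambda'}E\otimes\mathbb S_{(b^m,\lambda)}V^*,\qquad\lambda_1\le\min\{b,m\}.$$
This proves (a).

If $b\ge\min\{m,k\}$, the same partitions occur for $b$ and $b+1$. Multiplication by $A_1$ is surjective on each factor by (F2). This proves (b).

The filtration is compatible with inclusions $C\subseteq E$. Since $\lambda'$ has at most $b$ parts, the highest weight vector of $\mathbb W_{\lambda'}E$ lies in $\mathbb W_{\lambda'}C$ for a subspace $C$ of dimension $b$. By (F3), the spaces $\mathbb W_{\lambda'}C$ span $\mathbb W_{\lambda'}E$. This proves (c).

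For (d), regard $G$ as the Grassmannian of subspaces $Q^*\subset V^*$. By (F2), $\mathbb S_\mu Q$ has no higher cohomology, and $\mathbb S_\mu V\to H^0(\mathbb S_\mu Q)$ is bijective if $\mu$ has at most $e$ parts. For other $\mu$ the target is zero. Now apply (F1).

For (e), the factors given by (F1) are sums of bundles $\mathbb S_\alpha U^*$ with $\alpha_m\ge-e$. Apply (F2) or Lemma 2.1(ii). ∎

## 3. The first Koszul resolution

Assume (H) from now on. The matrix $X$ is a surjection $E\otimes V^*\to S_1$ with kernel $W$. Dually, $L=S_1^*$ is a subspace of $\operatorname{Hom}(E,V)$, and $\mathbb P=\operatorname{Proj}S$ is the space of lines in $L$.

Restricting $X$ gives a map $\sigma:\mathcal E\to S_1\otimes\mathcal O_G$, hence a map $\mathcal E(-1,0)\to\mathcal O$ on $\mathbb P\times G$. Its zero scheme is
$$Z=\{([x],U):x(E)\subseteq U\}.$$

**Lemma 3.1.** *$Z$ is integral of dimension $N-1$ and is the blowup of $\mathbb P$ along $I$. The Koszul complex with terms $(\bigwedge^k\mathcal E)(-k,0)$ resolves $\mathcal O_Z$.*

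*Proof.* Over the nonempty open set $\mathbb P^\circ$ where $X$ has rank $m$, the scheme $Z$ is the graph of the map given by the minors.

For $j\ge1$, the locus in $\mathbb P$ where the rank is $m-j$ is empty or has dimension at most $N-2-je$, by (H). The fibers of $Z$ over it are Grassmannians of dimension $je$. So the complement of the graph in $Z$ has dimension at most $N-2$.

Since $\mathcal E$ has rank $me=\dim G$, every component of $Z$ has dimension at least $N-1$. Thus $Z$ is irreducible of the expected dimension. The section is therefore regular and $Z$ is Cohen–Macaulay. Being generically reduced, $Z$ is integral. So it is the closure of the graph, which is the blowup. ∎

Let $\mathcal J$ be the kernel of $S\otimes A\to\mathcal R$. Fix an identification $\bigwedge^NS_1=K$, so that $\bigwedge^N\sigma$ gives maps $M_N^b\to A_b$.

**Proposition 3.2.** *Let $a,b\ge0$.*

(a) *$H^0(Z,\mathcal O(a,b))=\mathcal R_{a,b}$, and $H^i(Z,\mathcal O(a,b))=0$ for $i>0$.*

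(b) *If $a\ge1$, then $\mathcal J_{a,b}$ lies in the ideal generated by* (EN). *If $N\ge e$, the forms* (EN) *are linearly independent.*

(c) *There is an exact sequence*
$$L\otimes M^b_{N+1}\longrightarrow M_N^b\xrightarrow{\ \wedge^N\sigma\ }\mathcal J_{0,b}\longrightarrow0.$$
*The first map is contraction with elements of $L$, viewed as sections of $\mathcal E^*$.*

*Proof.* By Lemma 3.1, $\mathcal J_{a,b}$ is the kernel of the restriction map $S_a\otimes A_b\to H^0(Z,\mathcal O(a,b))$.

Twist the Koszul complex by $\mathcal O(a,b)$. By Lemma 2.2(a) and the Künneth formula, its hypercohomology spectral sequence is
$$\mathsf E_1^{-k,q}=H^q(\mathbb P,\mathcal O(a-k))\otimes M_k^b\ \Longrightarrow\ H^{q-k}(Z,\mathcal O(a,b)).$$
Nonzero terms occur only for $q=0$, $0\le k\le a$, and for $q=N-1$, $k\ge a+N$. The only term of nonnegative total degree is $\mathsf E_1^{0,0}=S_a\otimes A_b$. This proves (a).

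If $a\ge1$, the only differential into this position is $d_1:S_{a-1}\otimes M_1^b\to S_a\otimes A_b$. By Lemma 2.2, $M_1^0=0$ and $M_1^b=A_{b-1}M_1^1$ for $b\geq 1$. Moreover
$$M_1^1=E\otimes\textstyle\bigwedge^{m+1}V^*\ \subset\ E\otimes V^*\otimes A_1,$$
embedded by comultiplication. Its standard basis maps to the forms (EN). This gives the first assertion of (b).

For $(a,b)=(1,1)$, the kernel of $d_1$ has total degree $-1$, so it cannot survive. It must be killed by a differential from a quotient of $M_{N+1}^1$. This space is zero if $N\ge e$, which proves the second assertion.

Now let $a=0$. The only differential into position $(0,0)$ is
$$d_N:\ \operatorname{coker}\Big(H^{N-1}(\mathcal O(-N-1))\otimes M^b_{N+1}\to H^{N-1}(\mathcal O(-N))\otimes M^b_N\Big)\longrightarrow A_b .$$
Its image is $\mathcal J_{0,b}$. It is injective because there is no cohomology in degree $-1$. Serre duality identifies the map in parentheses with the contraction in (c).

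It remains to identify $d_N$. The maps $\bigwedge^k\sigma$ form a morphism from our Koszul complex to the exact Koszul complex with terms $\bigwedge^kS_1\otimes\mathcal O(-k,b)$. This morphism is the identity for $k=0$. For the exact complex, $d_N$ is an isomorphism
$$H^{N-1}(\mathcal O(-N))\otimes\textstyle\bigwedge^NS_1\to K$$
tensored with the identity of $A_b$. By naturality, our $d_N$ is induced by a nonzero scalar multiple of $\bigwedge^N\sigma$. ∎

## 4. Proof of Theorem A

We identify a $b\times m$ matrix $C$ of rank $b$ with the subspace of $E$ having its rows $c_1,\dots,c_b$ as a basis.

**Lemma 4.1.** *Let $\dim C=b$ and $N\le be$. The image of*
$$\textstyle\bigwedge^N\sigma:\ H^0\big((\bigwedge^N(C\otimes Q^*))(b)\big)\longrightarrow A_b$$
*is nonzero, and it is spanned by the forms $D(\omega_1,\dots,\omega_{bm})$ with $\omega_\nu\in W_C$.*

*Proof.* We first show that $L\to\operatorname{Hom}(C,V/U)$ is injective for general $U$. If $x|_C$ has rank $b-j$, then $x$ has rank at most $m-j$. By (H), such points $[x]$ form a set of dimension at most $N-1-je$. The subspaces $U$ containing $x(C)$ have codimension $(b-j)e$ in $G$. So the pairs $([x],U)$ with $x(C)\subseteq U$ form a set of dimension at most
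$$N-1-be+\dim G<\dim G.$$
This proves the injectivity. In particular $L$ embeds in $C^*\otimes V$, with annihilator $W_C$.

Let $\ell$ generate $\bigwedge^NL$, and put $r=be-N$. Since $\det(C^*\otimes Q)\cong\mathcal O(b)$, we have
$$\textstyle(\bigwedge^N(C\otimes Q^*))(b)\cong\bigwedge^r(C^*\otimes Q).$$
Under this isomorphism $\bigwedge^N\sigma$ becomes $\theta\mapsto\theta\wedge\ell$, up to a nonzero scalar. This bundle map is nonzero by the first paragraph, and its source is globally generated. So it is nonzero on global sections.

By Lemma 2.2(d), every section comes from some $\theta\in\bigwedge^r(C^*\otimes V)$. Evaluate the resulting element of $A_b$ at a matrix $Y$ of rank $m$ with rows $Y_1,\dots,Y_m$. Up to a fixed nonzero scalar, the value is
$$\theta\wedge\ell\wedge\bigwedge_{i,k}(c_i^*\otimes Y_k)\ \in\ \textstyle\bigwedge^{bn}(C^*\otimes V)\cong K.$$
As $\theta$ varies, $\theta\wedge\ell\wedge(-)$ runs through all linear forms on $\bigwedge^{bm}((C^*\otimes V)/L)$. These are the elements of $\bigwedge^{bm}W_C$. The element $\omega_1\wedge\dots\wedge\omega_{bm}$ gives the value
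$$\det\big(\omega_\nu^i\cdot Y_k\big)_{\nu,(i,k)},$$
which is the value of $D(\omega_1,\dots,\omega_{bm})$ at $Y$. ∎

*Proof of (1).* By Proposition 3.2(c) and Lemma 2.2(a),(b), the ideal $\mathcal J_{0,*}\subset A$ is generated in the degrees $b$ with $N/e\le b\le\min\{m,N\}$. In these degrees it is spanned by the forms (D$_b$), by Lemmas 2.2(c) and 4.1. The statement for $\mathcal R$ follows from Proposition 3.2(b).

*Proof of (2).* If $N>e\min\{b,m\}$, then $M_N^b=0$, so $\mathcal J_{0,b}=0$. Otherwise Lemma 4.1 gives a nonzero element of $\mathcal J_{0,*}$ of degree $\min\{b,m\}$. Since $A$ is a domain, $\mathcal J_{0,b}\ne0$.

*Proof of (3).* Here $\mathcal J_{0,b}=0$ for $b<m$, and $\mathcal J_{0,m}$ generates $\mathcal J_{0,*}$. Put $r=me-N$, so that $r<e$ and $\dim W=m^2+r$.

If $r<0$, then $\mathcal J_{0,m}=0$ and no forms $D$ are listed. Let $r\ge0$. Since $D$ is multilinear and alternating, the listed forms span $\mathcal J_{0,m}$, by Lemma 4.1 with $C=E$. By Proposition 3.2(c) and the bijectivity in Lemma 2.2(d),
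$$\mathcal J_{0,m}\cong\operatorname{coker}\Big(L\otimes\textstyle\bigwedge^{r-1}(E^*\otimes V)\xrightarrow{\ \wedge\ }\bigwedge^r(E^*\otimes V)\Big)=\bigwedge^rW^*.$$
This space has dimension $\binom{mn-N}{m^2}$. So the listed forms are linearly independent modulo the Plücker ideal.

Finally, the forms (EN) are independent by Proposition 3.2(b), and there are no relations of bidegree $(1,0)$ or $(0,1)$. Both generating sets are therefore minimal. ∎

## 5. Proof of Theorem B

Let $B\to G$ be the projective bundle of lines in $E^*\otimes U$. It is a smooth subvariety of $\mathbb P(\operatorname{Hom}(E,V))\times G$, with
$$\dim B=mn-1,\qquad\omega_B=\mathcal O(-m^2,-e).$$
The scheme $Z$ is cut out in $B$ by the $mn-N$ sections of $\mathcal O(1,0)$ forming a basis of $W$. By Lemma 3.1 its codimension is $mn-N$. So the Koszul complex with terms $\bigwedge^kW\otimes\mathcal O_B(-k,0)$ also resolves $\mathcal O_Z$, and
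$$\omega_Z=\mathcal O_Z(me-N,-e).$$

**Lemma 5.1.** *Let $b<0$. Then $H^i(Z,\mathcal O(a,b))=0$ if $a<0$ and $i<N-1$. The same holds if $a=0$ and $i<\min\{N-1,me\}$.*

*Proof.* Let $a<0$. The Serre dual of $\mathcal O_B(a,b)$ is $\mathcal O_B(j,-e-b)$, where $j=-m^2-a>-m^2$. Its derived direct image on $G$ is zero if $j<0$, and is $\operatorname{Sym}^j(E\otimes U^*)(-e-b)$ if $j\ge0$. By Lemma 2.2(e),
$$H^i(B,\mathcal O(a,b))=0\qquad\text{for }i<mn-1.$$
For $a=0$ we have $H^i(B,\mathcal O(0,b))=H^i(G,\mathcal O(b))=0$ for $i<me$.

In the stated ranges, it follows that $H^{i+k}(B,\mathcal O(a-k,b))=0$ for all $0\le k\le mn-N$. The second Koszul resolution gives the result. ∎

### The fiber ring is Cohen–Macaulay

Let $\pi:Z\to Z'=\operatorname{Proj}\mathcal F$ be the projection. Proposition 3.2(a) with $a=0$ and $b\gg0$ gives $R\pi_*\mathcal O_Z=\mathcal O_{Z'}$. Hence
$$H^i(Z',\mathcal O(b))=H^i(Z,\mathcal O(0,b))\qquad\text{for all }i\text{ and }b.\tag{1}$$
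Put $\delta=\min\{N,me+1\}\geq 2$. By Proposition 3.2(a) and Lemma 5.1, for every $b$ we have $\mathcal F_b=H^0(Z',\mathcal O(b))$, and $H^i(Z',\mathcal O(b))=0$ for $0<i<\delta-1$. So $\operatorname{depth}\mathcal F\ge\delta$.

On the other hand, $\mathcal F$ is a subring of $S$ and a quotient of $A$, so $\dim\mathcal F\le\delta$. Thus $\mathcal F$ is Cohen–Macaulay of dimension $\delta$.

### The Rees algebra is Cohen–Macaulay

We use a standard bigraded argument; compare [Hy]. Let $\check C_x$ and $\check C_T$ be the unaugmented Čech complexes of $\mathcal R$ on the $x_i$ and on the $T_J$. Local cohomology at the homogeneous maximal ideal $\mathfrak M$ is computed by the total complex of
$$\begin{array}{ccc}\mathcal R&\longrightarrow&\check C_x\\ \downarrow&&\downarrow\\ \check C_T&\longrightarrow&\check C_x\otimes_{\mathcal R}\check C_T.\end{array}$$
In bidegree $(a,b)$, the lower right corner computes $H^\bullet(Z,\mathcal O(a,b))$.

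Fix $b\ge0$. By Proposition 3.2(a) for $a\gg0$, the derived direct image of $\mathcal O_Z(0,b)$ on $\mathbb P$ is the sheaf associated with the $S$-module $\mathcal R_{*,b}$. So the right arrow is a quasi-isomorphism in all bidegrees with $b\ge0$. Symmetrically, the bottom arrow is a quasi-isomorphism whenever $a\ge0$.

For $a\ge0$, the top arrow is also a quasi-isomorphism. If $b<0$, both its terms vanish. If $b\ge0$, this follows from Proposition 3.2(a) and the statement about the right arrow.

Thus $H^\bullet_{\mathfrak M}(\mathcal R)_{a,b}=0$ for $a\ge0$, and symmetrically for $b\ge0$. For $a,b<0$ only the lower right corner is nonzero, so
$$H^i_{\mathfrak M}(\mathcal R)_{a,b}=H^{i-2}(Z,\mathcal O(a,b)).$$
By Lemma 5.1 this vanishes for $i<N+1=\dim\mathcal R$. This proves Theorem B(1).

### Regularity

**Lemma 5.2.** *Suppose $N\le me$, and let $\Omega$ be the graded canonical module of $\mathcal F$. Then $\Omega_u\cong S_{mu-N}$ for $u\le e$. For $u<e$, multiplication $T_J:\Omega_u\to\Omega_{u+1}$ corresponds to multiplication by $\Delta_J$.*

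*Proof.* By (1) and Serre duality on $Z$, we have $\Omega_u=H^0(Z,\mathcal O(me-N,u-e))$.

On $Z$, the determinant of $E\otimes\mathcal O(-1,0)\to U$ is a section $\eta$ of $\mathcal O(m,-1)$. It satisfies $\eta T_J=\Delta_J$ and does not vanish over $\mathbb P^\circ$. For $u\le e$, consider
$$S_{mu-N}\xrightarrow{\ \eta^{e-u}\ }\Omega_u\hookrightarrow H^0(\mathbb P^\circ,\mathcal O(mu-N)),$$
where the second map is restriction followed by division by $\eta^{e-u}$. The composite is bijective because $\operatorname{ht}I\ge2$. So the first map is bijective. The identity $\eta T_J=\Delta_J$ gives the last assertion. ∎

Since $\lceil N/m\rceil\le e$, the initial degree of $\Omega$ is $\lceil N/m\rceil$. As $\mathcal F$ is Cohen–Macaulay of dimension $N$, this proves Theorem B(2).

### Singularities

Let $\widetilde Z=\operatorname{Spec}_Z\bigoplus_{a,b\ge0}\mathcal O_Z(a,b)$, a vector bundle of rank two over $Z$. It is closed in $Z\times\operatorname{Spec}\mathcal R$. The projection $\rho:\widetilde Z\to\operatorname{Spec}\mathcal R$ is an isomorphism where some $x_iT_J$ is nonzero. So $\rho$ is projective and birational, and Proposition 3.2(a) says that $R\rho_*\mathcal O_{\widetilde Z}=\mathcal O$.

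Hence normality passes from $Z$ to $\mathcal R$, and so do rational singularities in characteristic zero. Both properties pass to the direct summand $\mathcal F$, the second by Boutot's theorem [Bo].

A scroll with all $n_i\ge1$ is smooth, so the blowup $Z$ along it is smooth. For general $X$ in characteristic zero, $Z$ is smooth by Bertini's theorem for the base point free system $E\otimes V^*$ on $B$. This proves Theorem B(3). ∎

## 6. Proof of Theorem C

Here $K=\mathbb C$, $m=2$, $n=16$, $e=14$ and $N=24$.

### Reduction to Koszul homology

The ring $K[T]$ has $120$ variables, and $\mathcal F$ is Cohen–Macaulay of codimension $96$. Dualizing its minimal resolution gives $\beta_{92,103}(\mathcal F)=\beta_{4,17}(\Omega)$. By Lemma 5.2, the components $\Omega_{12},\Omega_{13},\Omega_{14}$ are $S_0,S_2,S_4$. Therefore
$$\beta_{92,103}(\mathcal F)=\dim H_4(\Delta;S)_{10},\tag{2}$$
where $H_\bullet(\Delta;S)$ is the Koszul homology of the minors, graded by degree in $S$.

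Consider matrices $X=(X_0\mid X_1\mid X_2)$ in three disjoint sets of variables:

- $X_0=(z_{iv})$ is a generic $2\times5$ matrix;
- $X_1$ is any $2\times4$ matrix of linear forms in six variables;
- $X_2$ is a Hankel block with seven columns.

Our two scrolls arise when $X_1$ has type $(2,2)$ and type $(1,3)$.

A general $X_1$ has type $(2,2)$, up to column operations and a change of variables. Indeed, its entries satisfy two independent linear relations, and the four rows of these relations are independent. Column operations turn the relations into $(X_1)_{21}=(X_1)_{12}$ and $(X_1)_{23}=(X_1)_{14}$.

The Koszul complex is graded by the degrees in the three sets of variables. By semicontinuity, each trigraded piece of its homology is at least as large for type $(1,3)$ as for type $(2,2)$. So it suffices to find a difference of at least $5$ in tridegree $(9,1,0)$ of $H_4$.

### Reduction to a bundle on $\mathbb P^1$

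Put $V_0=\mathbb C^5$. Let $H_{q,k}$ be the degree $k$ part of the $q$-th Koszul homology of the minors of $X_0$ over $\mathbb C[z]$. On $\mathbb P^1$, with coordinates $s,t$, define
$$\psi_q:H_{q,8}\otimes V_0\otimes\mathcal O\to H_{q,9}\otimes\mathcal O(1),\qquad \xi\otimes v\mapsto(tz_{1v}-sz_{2v})\xi.$$
Let $\mathcal K_q$ be the kernel of $\psi_q$. It is a direct sum of line bundles.

Adjoin to $X_0$ one Hankel block with $a$ columns and variables $y_0,\dots,y_a$. The minors of degree one in $y$ are $z_{1v}y_{j+1}-z_{2v}y_j$. Identify $y_j$ with $s^{a-j}t^j$. The part of the Koszul complex of degree one in $y$ is then the mapping cone of
$$\operatorname{Kos}(X_0)\otimes V_0\otimes H^0(\mathcal O(a-1))\longrightarrow\operatorname{Kos}(X_0)\otimes H^0(\mathcal O(a)).\tag{3}$$
Here $\operatorname{Kos}(X_0)$ is the Koszul complex of the minors of $X_0$, and the map is multiplication by $tz_{1v}-sz_{2v}$.

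Let $h(a)$ be the dimension of $H_4$ of this cone in $z$-degree $9$. The long exact sequence gives
$$\begin{aligned}h(a)&=\dim\ker H^0(\psi_3(a-1))+\dim\operatorname{coker}H^0(\psi_4(a-1))\\&=h^0\big((\mathcal K_3\oplus\mathcal K_4)(a-1)\big)+(\text{an affine function of }a).\end{aligned}$$
In tridegree $(9,1,0)$, the Koszul complex of $X$ is the direct sum of the cones for the two blocks of $X_1$. So the difference we want is
$$h(1)+h(3)-2h(2).$$
A summand $\mathcal O(-k)$ contributes $\max\{a-k,0\}$ to $h(a)$. It therefore contributes $1$ to the difference if $k=2$, and $0$ otherwise. It remains to show that $\mathcal O(-2)^{\oplus5}$ is a direct summand of $\mathcal K_3$.

### The summand

We use the case $\mathrm{Sp}_2=\mathrm{SL}_2$ of the theorem of Sam, Snowden and Weyman [SSW, §§3.2–3.5]. It states that, functorially in $V_0$,
$$H_{q,k}=\bigoplus_{|\lambda|=k,\ i(\lambda)=q}\mathbb S_\lambda V_0\otimes\operatorname{Sym}^{\tau(\lambda)}\mathbb C^2.$$
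If $\lambda$ has at most one row, then $i(\lambda)=0$ and $\tau(\lambda)=|\lambda|$. If $\lambda$ has $l\ge2$ rows, remove the border strip of length $2(l-2)$ starting at the first box of the last row. Suppose the strip exists, is nonempty, and leaves a partition $\mu$. Then $\tau(\lambda)=\tau(\mu)$, and $i(\lambda)$ is $i(\mu)$ plus the number of columns of the strip. Otherwise $i(\lambda)=\infty$.

We need four cases.

| Successive removals | $i(\lambda)$ | $\tau(\lambda)$ |
|---|---|---|
| $(2,2,2,2)\to(2,1,1)\to(2)$ | $3$ | $2$ |
| $(2,2,2,1,1)\to(1,1)$ | $\infty$ | none |
| $(2,2,2,2,1)\to(1,1,1)\to(1)$ | $3$ | $1$ |
| $(3,2,2,2)\to(3,1,1)\to(3)$ | $3$ | $3$ |

The map $\psi_3$ is equivariant for $\mathrm{GL}(V_0)\times\mathrm{SL}_2$. Consider its $\mathrm{GL}(V_0)$-isotypic part of type $(2,2,2,2,1)$. By Pieri's rule and the first three lines of the table, this part is the identity of the five-dimensional space $\mathbb S_{(2,2,2,2,1)}V_0$ tensored with an equivariant map
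$$\varphi:\operatorname{Sym}^2\mathbb C^2\otimes\mathcal O\longrightarrow\mathbb C^2\otimes\mathcal O(1).$$
Up to a scalar, there is only one such map, the directional derivative. If $\varphi\neq0$, it is surjective and its kernel is $\mathcal O(-2)$. So we only need to prove $\varphi\ne0$.

Suppose $\varphi=0$. Multiply the summand $\mathbb S_{(2,2,2,2)}V_0\otimes\operatorname{Sym}^2\mathbb C^2$ of $H_{3,8}$ by all linear forms. By Pieri's rule, the product lies in the isotypic part of type $(3,2,2,2)$. By the table, it is then a sum of copies of $\operatorname{Sym}^3\mathbb C^2$ as an $\mathrm{SL}_2$-module.

Let $H'$ be the Koszul homology for the first four columns of $X_0$, over their polynomial ring $S'$. Their six minors generate a perfect ideal $I'$ of height three, whose Eagon–Northcott resolution ends with $S'(-4)^3$. So
$$H'_3\cong\operatorname{Ext}^3_{S'}(S'/I',S')(-12)$$
is generated in degree $8$, and $H'_{3,7}=0$.

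Apply the cone description (3) to these four columns, with the fifth column as a block with $a=1$. Since $H'_{3,7}=0$, the multiplication map
$$H'_{3,8}\otimes\langle z_{15},z_{25}\rangle\longrightarrow H_{3,9}$$
is injective. Now $H'_{3,8}$ contains $\mathbb S_{(2,2,2,2)}\mathbb C^4\otimes\operatorname{Sym}^2\mathbb C^2$. So the product considered above contains
$$\operatorname{Sym}^2\mathbb C^2\otimes\mathbb C^2=\operatorname{Sym}^3\mathbb C^2\oplus\mathbb C^2.$$
This is a contradiction. Thus $\varphi\ne0$, and (2) gives the assertion for $\mathcal F$.

### The Rees algebra

The matrices $X_1$ for which the entries of $X$ span $S_1$ and (H) holds form an open set containing both types. By Lemma 3.1 and Proposition 3.2(a), $\dim\mathcal R_{a,b}=\chi(\mathcal O_Z(a,b))$ is constant on this set. So the spaces $\mathcal R_{a,b}$ form vector bundles there, and every bigraded Betti number of $\mathcal R$ is upper semicontinuous. Each is therefore at least as large for type $(1,3)$ as for type $(2,2)$.

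In bidegrees $(0,*)$, the Koszul complex of $\mathcal R$ on the variables $x,T$ is the Koszul complex of $\mathcal F$ on $T$. Hence $\beta_{92,(0,103)}(\mathcal R)=\beta_{92,103}(\mathcal F)$. Summing over the bidegrees of total degree $103$ proves the assertion for $\mathcal R$. ∎
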